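\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\vmax}{v_{\max}}
\newcommand{\loss}{\mathrm{loss}}

\title{Optimal Budget-Feasible Mechanisms for Submodular and XOS\\ Valuations without a Dominant Seller}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In budget-feasible mechanism design, a buyer hires sellers with private costs, and her total payment must fit within a budget. No universally truthful mechanism guarantees more than half of the optimal value. This bound is attained for additive valuations. For submodular and XOS valuations, the best published approximation ratios are $3$ and $e+1$.

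We determine the optimal ratio for both classes in markets with no \emph{dominant} seller, that is, no seller who alone is worth more than half of the optimum. The ratio is exactly $2$. More generally, our mechanism obtains expected value at least $\min\{\OPT/2,\ \OPT-\vmax\}$ on every instance, where $\vmax$ is the largest value of an affordable seller. When there is a dominant seller, hiring that seller is already a $2$-approximation, so every instance is $2$-approximated by one of two fixed mechanisms. Whether a single mechanism can cover both cases remains open.

The mechanism selects a set of sellers by maximizing a potential whose shape is calibrated to $\vmax$, and then makes correlated random offers to the members of this set.
\end{abstract}

\section{Introduction}

A buyer with a fixed budget wants to hire a valuable set of workers, sensors, or data providers. If she knew their costs, she would face a knapsack-type optimization problem. When costs are private, she must also pay enough to make honest reporting optimal, and these payments come out of the same budget. \citet{Singer10} introduced \emph{budget-feasible mechanisms} to study how much value this requirement costs her.

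For additive valuations the answer is known. \citet{CGL11} showed that no universally truthful mechanism has a ratio below $2$, and \citet{GJLZ20} matched this bound. For submodular valuations, the setting of Singer's paper, a long line of work has reduced the ratio to $3$. For the larger class of XOS valuations it stands at $e+1$ \citep{ABLMVZ26}. This leaves a basic question: \emph{does a buyer with a combinatorial valuation have to give up more than an additive buyer does?}

\subsection{Model and Research Problem}

The buyer has a public valuation $v$ over sets of sellers and a budget, which we normalize to $1$. Seller $i$ has a private cost $c_i\geq0$. We write $c(S)=\sum_{i\in S}c_i$ and
\[
\OPT=\max\{v(S): c(S)\leq1\},\qquad \vmax=\max\{v(\{i\}): c_i\leq 1\}.
\]
A mechanism has \emph{ratio} $\alpha$ on a class of instances if its expected value is at least $\OPT/\alpha$ on each of them. Truthfulness and the budget constraint must hold for every outcome of the mechanism's coins.

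The quantity $\theta=\vmax/\OPT$ measures how much one seller matters. Work on \emph{large markets} studies the limit $\theta\to0$ \citep{AGN14}. We say that a market has \emph{no dominant seller} if $\theta\leq1/2$. This condition excludes only instances in which the best single seller already provides more than half of the optimum. It allows optimal solutions with just two members, and it includes the instances behind the lower bound of $2$. Our goal is to find the optimal ratio for these markets.

\subsection{Our Contribution}

\noindent\textbf{Main Theorem} (Theorem~\ref{thm:main} and Proposition~\ref{prop:lower})\textbf{.}
For XOS valuations there is a universally truthful, budget-feasible mechanism whose expected value is at least $\min\{\OPT/2,\ \OPT-\vmax\}$. Consequently, in markets with no dominant seller, the optimal ratio for submodular and for XOS valuations is exactly $2$.
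\medskip

In these markets, therefore, a combinatorial buyer has the same worst-case guarantee as an additive one. For submodular valuations, ratio $2$ was previously known in the limit $\theta\to0$. For XOS valuations, the published ratio was $e$ even in that limit. Table~\ref{tab:results} gives the comparison. The theorem also holds for non-monotone submodular valuations (Remark~\ref{rem:nonmonotone}).

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Valuation & Known, all $\theta$ & Known, $\theta\to0$ & This paper, $\theta\leq1/2$\\
\hline
Additive & $2$ (tight) & $e/(e-1)$ (tight) & $2$ (already known)\\
Submodular & $3$ & $2$ & $\mathbf{2}$ \textbf{(tight)}\\
XOS & $e+1$ & $e$ & $\mathbf{2}$ \textbf{(tight)}\\
\hline
\end{tabular}
\caption{Ratios of universally truthful mechanisms without computational constraints. The earlier bounds are from \citet{CGL11,AGN14,GJLZ20,ABLMVZ26}.}
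\label{tab:results}
\end{table}

The result has two limitations. First, it does not give ratio $2$ for all $\theta$. Hiring the best single seller has ratio $2$ when $\theta>1/2$, but which case applies depends on the bids, and we do not know how to switch between the two mechanisms truthfully. Second, our mechanism maximizes over all sets of sellers, and we make no claim about its running time.

\subsection{Challenges and Techniques}

\paragraph{A Calibrated Potential.}
We select a set $S$ maximizing $g(v(S))-c(S)$ for a concave function $g$. Costs enter this potential additively, so a member of $S$ cannot change $S$ without leaving it. We may therefore follow the selection with any monotone procedure on $S$.

The shape of $g$ faces two opposing constraints. A free set of value $y$ should not displace an affordable set worth more than $2y$, which calls for $g(2y)-g(y)\geq1$. On the other hand, take three sellers of value $s$ whose costs slightly exceed $1/2$. Only one of them can be hired, so together they should not displace an affordable set worth more than $2s$. This calls for $g(3s)-g(2s)\leq1/2$. No multiple of the logarithm meets both conditions. If $\OPT\geq2\vmax$, however, it is enough to impose the second one at $s=\vmax$. Our $g$ is linear between $2\vmax$ and $4\vmax$ and logarithmic above.

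\paragraph{Pricing with No Slack.}
It remains to extract from $S$ the value that its potential promises. This promise is a convex function of $c(S)$, and it must be met exactly even when $S$ has only a few members. We lower prices in proportion to the sellers' weights until the budget deficit is at most one seller's price. We then place the deficit on the sellers at random. The main technical work is to design these lotteries. Two of them approach the heaviest seller first and pass the money on if she declines.

\subsection{Further Related Work}

\paragraph{Budget-Feasible Mechanisms.}
Earlier improvements for submodular valuations include \citet{CGL11,JT21,BGGST22}. \citet{DPS11} began the study of subadditive valuations, and \citet{BCGL12} gave the first constant ratio for XOS valuations. The latter mechanism selects a set by a maximization that is additive in costs, and then runs an additive mechanism on a clause of that set. We use the same two-stage structure.

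Two works are closest to ours. \citet{ABLMVZ26} use a potential argument to obtain the bounds $3$, $e+1$ and $e$ in Table~\ref{tab:results}. \citet{GJLZ20} combine pruning by value-to-cost ratio with random posted prices. Our pruning step is theirs, and Lemma~\ref{lem:two} extends their lottery to a one-parameter family.

\paragraph{Other Tools.}
In multi-agent contracts with XOS rewards, \citet{DEFK25} maximize a potential with rescaled costs and work with stability against dropping out. That form of stability is all we need from the selected set. Lemma~\ref{lem:uniform} is a classical coupling, known from Blotto games and joint mixability \citep{GW50,WW16}. The random arc in Lemma~\ref{lem:circle} is a form of systematic sampling \citep{Madow49}.

\section{Preliminaries}

\paragraph{Valuations.}
A valuation is \emph{XOS} if it is a maximum of nonnegative additive functions. Every normalized monotone submodular valuation is XOS \citep{LLN06}. For each set $S$ we fix, independently of the bids, \emph{supporting weights} $(a_i)_{i\in S}$ that satisfy
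\begin{equation}\label{eq:support}
a(S)=v(S)\qquad\text{and}\qquad a(T)\leq v(T)\ \text{ for all }T\subseteq S .
\end{equation}

\paragraph{Mechanisms.}
A deterministic allocation rule is \emph{monotone} if a winner still wins after lowering her bid. Her \emph{threshold} is the supremum of her winning bids. By \citet{Myerson81}, a deterministic mechanism that pays losers nothing is truthful and individually rational if its rule is monotone and it pays thresholds. It is \emph{budget-feasible} if its payments always sum to at most $1$. A \emph{universally truthful, budget-feasible mechanism} is a distribution over deterministic mechanisms that are truthful, individually rational and budget-feasible.

We discard all sellers who bid more than $1$. If none remains or $\vmax=0$, then $\OPT=0$. Otherwise we scale $v$ so that $\vmax=1$. All supporting weights are then at most $1$.

\paragraph{Pruning.}
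Fix weights $a_i\in(0,1]$. A \emph{state} is a pair $(T,r)$ of a set of sellers and a \emph{rate} $r\geq1$ such that $c_i\leq a_i/r$ for every $i\in T$.

\begin{definition}[Pruning Step]
Given a state $(T,r)$ and a target $\rho\geq r$, let $i\in T$ minimize $a_i/c_i$, with ties broken by index and $a_i/0=\infty$. If $a_i/c_i<\rho$, then $i$ \emph{exits} and the new state is $(T\setminus\{i\},a_i/c_i)$. Otherwise the new state is $(T,\rho)$.
\end{definition}

The result of a pruning step is again a state, and the rate never decreases.

\begin{definition}[Pricing Procedure]
A \emph{pricing procedure} performs finitely many pruning steps and then makes at most one take-it-or-leave-it offer to each remaining seller. A seller accepts, and wins, if her bid is at most the offer. The procedure's choices depend only on the weights, its coins, the states visited so far, and the answers to earlier offers. The accepted offers always sum to at most $1$.
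\end{definition}

\section{The Mechanism}

\begin{theorem}[Main Theorem]\label{thm:main}
For XOS valuations there is a universally truthful, budget-feasible mechanism whose set of winners $W$ satisfies
\[
\E[v(W)]\ \geq\ \min\{\OPT/2,\ \OPT-\vmax\}.
\]
In particular, its ratio is $2$ in markets with no dominant seller.
\end{theorem}

Section~\ref{sec:potential} defines the potential and states the key lemma, and Section~\ref{sec:mainproof} derives the theorem from it. The lemma is proved in Sections~\ref{sec:lotteries} and~\ref{sec:pricing}.

\subsection{The Potential and the Pricing Lemma}\label{sec:potential}

Define
\[
g(y)=\begin{cases} y-1 & 0\leq y\leq2,\\ y/2 & 2\leq y\leq 4,\\ 2+2\ln(y/4) & y\geq4,\end{cases}
\qquad\qquad
\tau(\phi)=\begin{cases}1+\phi & \phi\leq1,\\ 2e^{(\phi-1)/2} & \phi\geq1.\end{cases}
\]
The function $g$ is increasing and concave. The function $\tau$ is convex, and its slope is at least $1$ everywhere. Checking the three pieces of $g$ gives
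\begin{equation}\label{eq:calibration}
\tau(g(y)-1)=\min\{y/2,\ y-1\}\qquad\text{for all }y\geq0 .
\end{equation}

\begin{lemma}[Pricing Lemma]\label{lem:pricing}
For every set $S$ with weights $a_i\in(0,1]$ there is a pricing procedure with the following guarantee. For every cost vector satisfying
\begin{equation}\label{eq:dropout}
c_i\leq g(a(S))-g(a(S)-a_i)\qquad\text{for all }i\in S,
\end{equation}
its winners satisfy $\E[a(W)]\geq\tau\big(g(a(S))-c(S)\big)$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

After discarding sellers and scaling $v$, the mechanism proceeds as follows.
\begin{enumerate}
\item Select a set $S$ maximizing $\Phi(S)=g(v(S))-c(S)$. Break ties by a fixed order on sets.
\item Let $a$ be the supporting weights of $S$. Run the procedure of Lemma~\ref{lem:pricing} on the members of $S$ with positive weight.
\item Pay each winner her threshold.
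\end{enumerate}

\paragraph{Value.}
For $i\in S$ we have $\Phi(S)\geq\Phi(S\setminus\{i\})$ and $v(S\setminus\{i\})\geq a(S)-a_i$. This gives \eqref{eq:dropout}, at every bid vector. Members of weight zero thus have cost zero, and ignoring them changes neither $a(S)$ nor $c(S)$. Comparing $S$ with an optimal set shows that $\Phi(S)\geq g(\OPT)-1$. By \eqref{eq:support}, Lemma~\ref{lem:pricing} and \eqref{eq:calibration},
\[
\E[v(W)]\geq\E[a(W)]\geq\tau(\Phi(S))\geq\min\{\OPT/2,\ \OPT-1\}.
\]

\paragraph{Truthfulness and Budget.}
Fix the coins and the bids of all sellers but $i$. Suppose that $i$ wins with bid $c_i$ by accepting an offer $p_i$, and consider another bid $c_i'$.

If $c_i'>1$, she loses. Otherwise the scaling of $v$ is unchanged, and the potentials of all sets containing $i$ shift by the same amount. So the selected set either is still $S$ or omits $i$, and it is still $S$ if $c_i'<c_i$. In a pruning step in which $i$ does not exit, the new state is determined by the other bids. Moreover, lowering her bid cannot cause her to exit. By induction over the steps, with bid $c_i'$ she is either eliminated or offered the same price $p_i$, and she is not eliminated if $c_i'<c_i$.

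Hence the allocation rule is monotone and her threshold is at most $p_i$. The accepted offers sum to at most $1$, and so do the payments. \qed

\begin{remark}\label{rem:nonmonotone}
The proof uses only \eqref{eq:support}. A nonnegative, possibly non-monotone, submodular valuation with $v(\emptyset)=0$ has real weights satisfying \eqref{eq:support}: take the marginal values along any ordering of $S$. The selected set has no negative weight, since removing such a seller would strictly increase $\Phi$. Theorem~\ref{thm:main} therefore holds for these valuations too.
\end{remark}

\section{Four Lotteries}\label{sec:lotteries}

This section constructs the final rounds of offers. For a set $T$ we write $A=a(T)$ and $h=\max_{i\in T}a_i$.

\begin{lemma}[Uniform Offers]\label{lem:uniform}
If $h\leq A/2$, there are random offers that sum to $1$ such that the offer to each $i\in T$ is uniform on $[0,2a_i/A]$. They give $2\,\E[a(W)]\geq A+A(1-c(T))$.
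\end{lemma}

\begin{proof}
No weight exceeds the sum of the others, so the weights are the side lengths of a closed, possibly degenerate, polygon. That is, there are $z_i\in\mathbb{R}^3$ with $\|z_i\|=a_i$ and $\sum_i z_i=0$. Draw $\omega$ uniformly from the unit sphere and offer $(a_i+\langle z_i,\omega\rangle)/A$ to seller $i$. By Archimedes' theorem, $\langle z_i,\omega\rangle$ is uniform on $[-a_i,a_i]$. Thus $i$ accepts with probability at least $1-Ac_i/(2a_i)$, and $\E[a(W)]\geq A-A\,c(T)/2$.
\end{proof}

The other three lotteries start from a state $(T,r)$ with $r\leq A$. \emph{In the rest of this section we multiply all amounts of money by $r$.} The budget becomes $r$, and the cost of seller $i$ becomes $\gamma_i=rc_i\leq a_i$. She therefore always accepts her \emph{full price} $a_i$. We write
\[
D=A-r,\qquad C=\gamma(T),\qquad \loss=A-\E[a(W)].
\]
Offers fit within the budget if their discounts from the full prices sum to at least the \emph{deficit} $D$.

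To \emph{spread} a discount $\delta\leq a(B)$ over a group $B$ means to offer $a_i(1-\delta/a(B))$ to each $i\in B$. Let $\kappa_i=\gamma_i/a_i\in[0,1]$. Seller $i$ rejects this offer exactly when $\delta>\sigma_i$, where $\sigma_i=a(B)(1-\kappa_i)$.

\begin{lemma}[Two Groups]\label{lem:two}
Suppose $T$ is partitioned into two groups of weights $H\geq R\geq D>0$. For every $\mu\in[0,D/R]$ there are offers with $2\cdot\loss\leq D-\mu R+(1+\mu)C$.
\end{lemma}

\begin{proof}
Let $\lambda=1+\mu\leq2$. Draw $y\in[0,D]$ with $\Pr[y>\sigma]=\frac\lambda2(1-\sigma/H)$ for $0\leq\sigma<D$. Spread $y$ over the heavier group and $D-y$ over the lighter one.

A member $i$ of the heavier group rejects with probability at most $\lambda\kappa_i/2$. A member $i$ of the lighter group rejects when $y<D-\sigma_i$. If $\sigma_i<D$, this has probability
\[
1-\frac\lambda2+\frac{\lambda(D-\sigma_i)}{2H}
\ \leq\ 1-\lambda+\frac{\lambda D}{2R}+\frac{\lambda\kappa_i}{2}
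\ \leq\ \frac{D}{2R}-\frac\mu2+\frac{\lambda\kappa_i}{2}.
\]
The first inequality uses $H\geq R$ and $\sigma_i=R(1-\kappa_i)$, and the second uses $D\leq R$. If $\sigma_i\geq D$, she never rejects, and the last expression is still an upper bound because $\mu\leq D/R$. Multiplying by $a_i$ and summing over $T$ proves the lemma.
\end{proof}

When the deficit equals the largest weight, we can keep the bound for $\mu=0$ and also lose little when costs are small.

\begin{lemma}[Full Deficit]\label{lem:full}
If $D=h\leq r$, there are sequential offers with $\loss\leq\min\{C,\ (D+C)/2\}$.
\end{lemma}

\begin{proof}
Rescale weights and money so that $D=h=1$. Let $p$ be a heaviest seller, and sort the others by decreasing weight. Their total weight is $r\geq1$. Let $Q$ be their longest prefix whose weight $w$ is at most $1$.

If $w<1$, let $j$ be the next seller and put $\eta=w+a_j-1>0$. Every member of $Q$ weighs at least $a_j$, so $w>1/2$. Also $\eta\leq wa_j$, because $(1-w)(1-a_j)\geq0$. If $w=1$, omit $j$ and all terms involving her below.

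Draw $u$ uniformly from $[0,1]$ and offer $u$ to $p$. If she rejects, offer everyone else the full price, which costs $r$. If she accepts, offer $(1-u)a_i$ to each $i\in Q$. Then make $j$ her \emph{regular offer} $a_j-(1-w)u$, with one exception: if all of $Q$ rejected and $u\leq w$, offer her the full price. All remaining sellers get their full prices.

The regular discounts sum to $(1-u)+wu+(1-w)u=1$. In the exceptional case we save $(1-u)+w\geq1$. So the budget is respected.

Let $\pi$ be the probability that $j$'s regular offer is below her cost. If $\pi>0$, then
\begin{equation}\label{eq:gammaj}
\gamma_j=\eta+(1-w)\pi\geq a_j\pi .
\end{equation}
Each $i\in Q\cup\{p\}$ is lost with probability at most $\gamma_i/a_i$. Hence $\loss\leq C$.

For the second bound, consider for each $u$ what happens if $p$ accepts. Let $\ell_Q(u)$ be the weight lost in $Q$, and let $J(u)\in\{0,1\}$ indicate that $j$ is lost. With $\ell=\ell_Q+a_jJ$ we have $\loss=\gamma_p+\int_{\gamma_p}^1\ell(u)\,du$. It therefore suffices to show that
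\begin{equation}\label{eq:fullgoal}
\int_{\gamma_p}^1(2\ell(u)-1)\,du\ \leq\ \gamma(Q)+\gamma_j .
\end{equation}
Let $\ell_0=\ell_Q+(1-w)J\in[0,1]$ and $\xi=2\eta J-(1-\ell_0)$. Then $2\ell-1=\ell_0+\xi$ and
\[
\int_0^1\ell_0(u)\,du\leq\gamma(Q)+(1-w)\pi .
\]
If $J=0$, then $\xi\leq0$. This proves \eqref{eq:fullgoal} when $w=1$ or $\pi=0$.

Now assume $\pi>0$. If $J=1$ and $u\leq w$, some member of $Q$ accepted. Then $1-\ell_0=w-\ell_Q\geq a_j$, so $\xi\leq2\eta-a_j$. In all cases $\xi\leq2\eta$. Writing $x^+=\max\{x,0\}$, we get
\[
\int_0^1\xi(u)^+du\ \leq\ w(2\eta-a_j)^++2\eta(1-w)\ =\ \max\{2\eta-wa_j,\ 2\eta(1-w)\}\ \leq\ \eta .
\]
Together with \eqref{eq:gammaj}, this gives \eqref{eq:fullgoal}.
\end{proof}

At rates of $2$ or more, we need the loss per unit of cost to shrink as $T$ grows. We achieve this by placing the deficit at a random location.

\begin{lemma}[Random Arc]\label{lem:circle}
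If $r\geq2$ and $0\leq D\leq h$, there are sequential offers that satisfy both
\begin{align}
\loss&\leq\frac{rD}{2A}+\frac{1+D}{A}\,C,\label{eq:arc1}\\
\loss&\leq\frac D2+\frac{2+D}{2A}\,C.\label{eq:arc2}
\end{align}
\end{lemma}

\begin{proof}
If $D=0$, offer full prices. Assume $D>0$.

\paragraph{Groups.}
Let $P$ be the group consisting of one heaviest seller. Put the other sellers in singleton groups, and merge two of these groups whenever their total weight is at most $1$. For a group $B$, write $w_B=a(B)\leq1$ and $e_B=(D-w_B)^+-D/2$. Then $e_P=-D/2$, and $e_B>0$ only if $w_B<D/2$. There is at most one such group, since two would have been merged. If it exists, call it $Z$ and let $\varepsilon=e_Z=D/2-w_Z$.

In that case there is a third group $Q$, because $A-w_P\geq1>w_Z$. Since $Q$ was not merged with $Z$, we have $w_Q>1-w_Z\geq D-w_Z$. Consequently
\begin{equation}\label{eq:Q}
e_P\leq-\varepsilon,\qquad e_Q\leq-\varepsilon,\qquad w_Q>1/2\geq\max\{w_Z,\varepsilon\}.
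\end{equation}

\paragraph{Offers.}
Lay out the groups as consecutive arcs of lengths $w_B$ on a circle of circumference $A$. If $Z$ exists, put $Q$ next to $P$. Choose a uniformly random arc of length $D$, and let $\delta_B$ be its overlap with $B$. Approach the seller in $P$ first, with discount $\delta_P$. If she rejects, offer all others their full prices, which costs $A-h\leq r$. If she accepts, spread $\delta_B$ over each other group $B$. The discounts then sum to $D$.

\paragraph{A First Estimate.}
Call $i\in B$ \emph{threatened} if $\delta_B>0$ and $\delta_B\geq\sigma_i$. Every lost seller is threatened. Since $w_B+D\leq A$, seller $i$ is threatened with probability $(w_B+D-2\sigma_i)/A$ if $\sigma_i\leq\min\{w_B,D\}$, and with probability zero otherwise. This probability is at most
\begin{equation}\label{eq:threat}
\frac1A\Big[(1-\kappa_i)(D-w_B)^++\kappa_i(w_B+D)\Big].
\end{equation}
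Indeed, equality holds if $w_B\leq D$, and otherwise $2\sigma_i\geq(w_B+D)(1-\kappa_i)$. Summing with weights $a_i$ gives
\[
\loss\leq\frac1A\sum_{B\neq P}w_B\Big(\frac D2+e_B\Big)+\frac{1+D}{A}\,C .
\]
We have $\sum_{B\neq P}w_Be_B\leq0$, by \eqref{eq:Q} if $Z$ exists and termwise otherwise. Also $\sum_{B\neq P}w_B\leq r$. This proves \eqref{eq:arc1}.

\paragraph{Using the First Answer.}
The bracket in \eqref{eq:threat} is at most $D/2+\kappa_i(1+D/2)+(1-\kappa_i)e_B$. Let $s_B=w_B-\gamma(B)\geq0$. The expected threatened weight is then at most
\[
\frac D2+\frac{2+D}{2A}\,C+\frac1A\sum_Be_Bs_B .
\]
If the last sum is not positive, \eqref{eq:arc2} follows. Otherwise $Z$ exists, and \eqref{eq:Q} gives
\[
0<\sum_Be_Bs_B\leq\varepsilon(w_Z-s_P-s_Q)\leq w_Q(D-s_P-s_Q).
\]
Fix $i\in Q$. Suppose the random arc contains the common endpoint of $P$ and $Q$, and extends a length $\delta$ into $P$ with $s_P<\delta<D-\sigma_i$. Then $i$ is threatened, but she is hired because the seller in $P$ rejects. This event has probability at least $(D-s_P-\sigma_i)/A$. Since $\sum_{i\in Q}a_i\sigma_i=w_Qs_Q$, the expected weight that is threatened and yet hired is at least $w_Q(D-s_P-s_Q)/A$. Subtracting it proves \eqref{eq:arc2}.
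\end{proof}

\section{Proof of the Pricing Lemma}\label{sec:pricing}

We return to the original units, in which the budget is $1$. We first combine pruning with the first three lotteries to obtain linear guarantees with a prescribed slope.

\subsection{Prescribing the Slope}

\begin{lemma}[Slope Lemma]\label{lem:slope}
Let $(T,r)$ be a state with $r\leq A-h$. For every $\rho\in[A-h,A]$ there is a pricing procedure that starts from $(T,r)$ and satisfies
\begin{equation}\label{eq:slope}
2\,\E[a(W)]\geq A+\rho\,(1-c(T)).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|T|$. The right-hand side of \eqref{eq:slope} is affine in $\rho$. It thus suffices to treat the two endpoints and to choose between them with a biased coin. Since $h\leq1\leq r\leq A-h$, Lemma~\ref{lem:uniform} handles $\rho=A$.

For $\rho=A-h$, perform one pruning step with target $\rho$. If nobody exits, the state $(T,\rho)$ has deficit $h\leq\rho$. Lemma~\ref{lem:full} then gives $2\,\E[a(W)]\geq2A-h-\rho\,c(T)$, which is \eqref{eq:slope}.

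Otherwise a seller of weight $w$ exits at a rate $r'<\rho$, so her cost is $w/r'$. Let $(T',r')$ be the new state, with total weight $A'$ and largest weight $h'$. Let $\mu=\rho/r'-1>0$. Our goal \eqref{eq:slope} now reads
\begin{equation}\label{eq:slope2}
2\,\E[a(W)]\geq A'+\rho\,(1-c(T'))-\mu w .
\end{equation}
Since $\max\{w,h'\}=h$, we have $A'-h'\leq\rho\leq A'$. So if $r'\leq A'-h'$, the induction hypothesis gives \eqref{eq:slope2}.

Assume that $r'>A'-h'$. Split $T'$ into one heaviest seller and the rest. The deficit $D=A'-r'$ is positive. It is less than $h'$ by assumption, and it is at most $A'-h'$ because $r'\geq1\geq h'$. Hence Lemma~\ref{lem:two} applies.

If $h'\leq A'/2$, that lemma with parameter $0$ gives \eqref{eq:slope} for $T'$ with slope $r'$. Lemma~\ref{lem:uniform} gives it with slope $A'$. As $r'<\rho\leq A'$, a mixture of the two has slope $\rho$, and \eqref{eq:slope2} follows.

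If $h'>A'/2$, the lighter group has weight $R=A'-h'<r'$. Then $\mu\leq D/r'\leq D/R$, and Lemma~\ref{lem:two} with parameter $\mu$ gives
\[
2\,\E[a(W)]\geq A'+r'+\mu R-\rho\,c(T').
\]
Finally, $R+w=A-h'\geq\rho\geq r'$, so $r'+\mu R\geq\rho-\mu w$. This proves \eqref{eq:slope2}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:pricing}}

The claim is trivial for $S=\emptyset$. Otherwise write $V=a(S)$, $m=\max_{i\in S}a_i$, $x=c(S)$ and $\phi=g(V)-x$. The slope of $g$ is at most $1$ everywhere and at most $1/2$ above $2$. So \eqref{eq:dropout} implies
\begin{equation}\label{eq:caps}
c_i\leq a_i\ \text{ for all }i\in S,\qquad\text{and}\qquad c_i\leq a_i/2\ \text{ whenever }a_i\leq V-2 .
\end{equation}
We distinguish three cases, which depend only on the weights.

\bigskip
\noindent\textbf{Case A:} $V\leq2$.
Add two dummy sellers of weight $1-V/2$ each, and use the offers of Lemma~\ref{lem:uniform}. The total weight is now $2$, so each real seller gets an offer that is uniform on $[0,a_i]$. Hence $\E[a(W)]\geq V-x=1+\phi$. This equals $\tau(\phi)$, because $\phi\leq1$.

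\bigskip
\noindent\textbf{Case B:} $2<V<2+m$.
Here $\phi=V/2-x<3/2$. By \eqref{eq:caps}, $(S,1)$ is a state, and $1\leq V-m<2<V$. Run the procedure of Lemma~\ref{lem:slope} with $\rho=2$. It gives $\E[a(W)]\geq V/2+1-x=1+\phi$, which suffices if $\phi\leq1$.

Suppose that $\phi>1$, that is, $x<(V-2)/2$. A seller with $a_i>V-2$ then has $c_i\leq x<a_i/2$. Together with \eqref{eq:caps}, this shows that $a_i/c_i\geq2>V-m$ for every seller.

The procedure has two branches. In one it makes uniform offers and obtains at least $V-Vx/2$. In the other it prunes with target $V-m$ and nobody exits. It then applies Lemma~\ref{lem:full}, whose bound $\loss\leq C$ yields at least $V-(V-m)x$. Both quantities are at least $V-2x=2\phi$. Since $e^{t/2}\leq1+t$ for $t\in[0,1]$, we have $2\phi\geq\tau(\phi)$.

\bigskip
\noindent\textbf{Case C:} $V\geq2+m$.
By \eqref{eq:caps}, $(S,2)$ is a state. While the current state $(T,r)$ has $r<A-h$, perform a pruning step with target $A-h$. After such a step the rate is at most the target, and the remaining weight is at least the target. Each step either removes a seller or ends the loop. The final state therefore satisfies $r\geq2$ and $0\leq D=A-r\leq h$. Apply Lemma~\ref{lem:circle} to it, and recall that $C=r\,c(T)\in[0,A]$.

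Every seller who exited did so at a rate of at most $r$. Hence $x\geq(V-A+C)/r$. Since $g$ is concave and $g'(2r)=1/r$, we also have $g(V)\leq g(2r)+(V-2r)/r$. Combining the two inequalities gives
\[
\tau(\phi)\leq F(C),\qquad\text{where}\qquad F(t)=\tau\Big(g(2r)-1+\frac{D-t}{r}\Big).
\]
The function $F$ is convex. We evaluate it at three points:
\[
F(0)=re^{D/(2r)}\leq r+\frac D2+\frac{D^2}{4r},\qquad F(D)=r,\qquad F(A)\leq r-1 .
\]
The first bound uses $g(2r)-1\geq1$ and $e^t\leq1+t+t^2$ for $t\in[0,1]$. The value $F(D)$ comes from \eqref{eq:calibration}. The last bound holds because $\tau$ has slope at least $1$.

By \eqref{eq:arc1} and \eqref{eq:arc2}, $\E[a(W)]\geq\max\{L_1(C),L_2(C)\}$ for the affine functions
\[
L_1(t)=A-\frac{rD}{2A}-\frac{1+D}{A}\,t,\qquad L_2(t)=A-\frac D2-\frac{2+D}{2A}\,t .
\]
Using $r\geq2$ and $A=r+D\leq2r$, we find
\begin{align*}
L_1(0)&=r+\frac D2+\frac{D^2}{2A}\geq F(0), &
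L_1(D)&=A-D\cdot\frac{r/2+1+D}{A}\geq F(D),\\
L_2(D)&=A-\frac D2\Big(1+\frac{2+D}{A}\Big)\geq F(D), &
L_2(A)&=r-1\geq F(A).
\end{align*}
By convexity, $L_1\geq F$ on $[0,D]$ and $L_2\geq F$ on $[D,A]$. Therefore $\E[a(W)]\geq F(C)\geq\tau(\phi)$. \qed

\section{Tightness}

The lower bound of $2$ is due to \citet{CGL11}. We include a short proof to show that it needs no dominant seller.

\begin{proposition}\label{prop:lower}
No universally truthful, budget-feasible mechanism has ratio below $2$ in markets with no dominant seller, even for an additive valuation with two sellers.
\end{proposition}

\begin{proof}
Let $v(S)=|S|$, and consider the cost vectors $(t,1-t)$ for $t\in(0,1)$. Each has $\OPT=2=2\vmax$.

Suppose a deterministic truthful mechanism hires both sellers at two values $t<t'$. In such a mechanism a winner who lowers her bid still wins and receives the same payment. So at the bids $(t,1-t')$ both sellers win. By individual rationality, they are paid at least $t'$ and $1-t$, which exceeds the budget.

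Each deterministic mechanism therefore hires both sellers for at most one $t$. Among any $k$ values of $t$, a distribution over such mechanisms has expected value at most $1+1/k$ on at least one. Letting $k\to\infty$ completes the proof.
\end{proof}

\end{document}
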